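\documentclass[letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\Jbar}{\overline{\mathcal{J}}}
\newcommand{\frakA}{\mathfrak{A}}
\newcommand{\reg}{\textup{reg}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{fact}[lem]{Fact}

\title{The Second Cohomology of the Liu--Liu--Xu Variety\\ Via Its Lagrangian Fibration}
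\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the $42$-dimensional irreducible symplectic variety of Liu, Liu, and Xu has second Betti number $24$, and we compute the Beauville--Bogomolov--Fujiki lattice of its smooth locus and the corresponding Fujiki constant. We then use a quotient of this variety to disprove their conjecture that the base of a Lagrangian fibration is always a quotient of projective space.
\end{abstract}

\tableofcontents

\section{Introduction}

The intermediate Jacobians of the cubic fivefolds containing a general cubic fourfold $X$ were shown to form an integrable system by Iliev and Manivel in \cite{IM}. In \cite[Theorem 1.2]{LLX}, Liu, Liu, and Xu compactify this system to a $\bbQ$-factorial terminal irreducible symplectic variety $\Jbar$ of dimension $42$, fibered over $\bbP(1^{15},2^6,3)$, and prove that $b_2(\Jbar)\geq 24$. The exact value was left open. It is of interest because no $\bbQ$-factorial terminal primitive symplectic variety with $b_2>24$ is known (see \cite[Problem 20]{EHKMPS}). The value $24$ is attained by manifolds of $OG10$ type, whose second Betti number, lattice, and Fujiki constant were found by Rapagnetta in \cite{Rap}, and by a $20$-dimensional variety of Carini \cite{Car}.

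In this paper we do for $\Jbar$ what \cite{Rap} does for $OG10$. We construct $\Jbar$ for every smooth cubic fourfold, and we prove in Theorem \ref{main thm} that $b_2(\Jbar)=24$, that $\Jbar_{\reg}$ is simply connected, and that $H^2(\Jbar_{\reg},\bbZ)$ is isometric to the $OG10$ lattice, with Fujiki constant $41!!/192$. In particular, $\Jbar$ does not provide an example with $b_2>24$. Whether any such example exists remains open. We then turn to \cite[Conjecture 1.4]{LLX}, which predicts that the base of a Lagrangian fibration of a $2n$-dimensional projective irreducible symplectic variety is a quotient of $\bbP^n$. Theorem \ref{base thm} gives a counterexample, obtained from a cubic fourfold with an action of the alternating group $\frakA_7$.

The computation goes as follows. We work over an open subset of the base whose complement has codimension at least two. There all fibers are irreducible, and every direct image sheaf is determined by the local system $V$ of the cubic fivefolds. In the language used by de Cataldo, Rapagnetta, and Sacc\`a in \cite{dCRS}, only the Ng\^o string of full support is present. Its one unknown term in degree two is $H^1(j_*V)$. As in \cite{dCRS}, we determine the unknown term by comparing with a second fibration in which it occurs. Here this is the family of affine cubics $Y\setminus X$, whose monodromy is described by Milnor theory. Comparing intersection numbers on the family of cubics and on the family of intermediate Jacobians then gives the quadratic form.

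The group $H^1(j_*V)$ plays a similar role in the work of Dutta, Mattei, and Shinder \cite{DMS} on cubic threefolds, and in \cite[Lemma 2.5]{FWZ} for fibrations of smooth varieties over $\bbP^n$. Our description of the symplectic form by derivatives of periods follows the method of Donagi and Markman \cite{DM}, and the Riemann--Roch computation in Lemma \ref{GRR} goes back to Mumford \cite{Mum}.

\section{Preliminaries}

\subsection{Notation}
All varieties are complex. Given a morphism $Z\to S$ and a subvariety $S'\subset S$, we write $Z_{S'}$ for the preimage of $S'$. An open subset is called \emph{big} if its complement has codimension at least two. Passing to a big open subset of a smooth variety changes neither $\pi_1$ nor $H^2(-,\bbZ)$. Irreducible symplectic varieties are projective and are understood in the sense of \cite{LLX}.

Throughout, $n=21$, $W=\bbC^6$, and $X=\{F=0\}\subset\bbP(W)$ is a smooth cubic fourfold. We set $T\coloneqq H^4(X,\bbZ)_{\textup{prim}}$. Writing $\mathbf{U}$ for the hyperbolic plane, we have $T\simeq \mathbf{U}^{\oplus2}\oplus E_8^{\oplus2}\oplus A_2$, which has signature $(20,2)$ (see \cite[\S 2]{Has}).

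\subsection{Symplectic Compactifications}
We will use the following existence theorem, which builds on work of Sacc\`a \cite{Sac}.

\begin{fact}[{\cite[Theorem 1.1]{LLX}}]\label{LLX fact}
Let $Z_0$ be a smooth quasi-projective variety with a holomorphic symplectic form which extends to a holomorphic $2$-form on a smooth compactification. Let $Z_0\to S$ be a morphism to a normal projective variety whose image contains a big open subset. Suppose that its very general fibers are simple Lagrangian Abelian varieties and that it is not isotrivial. Then $Z_0$ is an open subset of a $\bbQ$-factorial terminal irreducible symplectic variety $Z$, and the morphism extends to a Lagrangian fibration $Z\to S$.
\end{fact}

\begin{fact}\label{ISV fact}
Let $Z$ be a $\bbQ$-factorial terminal irreducible symplectic variety of dimension $2m$.
\begin{enumerate}
\item The Beauville--Bogomolov--Fujiki form $q$ on $H^2(Z,\bbQ)$, defined up to a positive scalar, has signature $(3,b_2-3)$, is positive on ample classes, and satisfies $\int_Z x^{2m}=c_Z\,q(x)^m$ for a constant $c_Z>0$ \cite{Sch}.
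\item Every Lagrangian fibration of $Z$ is equidimensional \cite{Sch}.
\item If $\widetilde Z\to Z$ is a resolution, then $H^2(\widetilde Z,\bbQ)$ is the direct sum of $H^2(Z,\bbQ)$ and the span of the exceptional divisors (see \cite[\S 12.1]{KM} and \cite[\S 2]{BL}).
\end{enumerate}
\end{fact}

\subsection{The Base \texorpdfstring{$B$}{B} and the Family \texorpdfstring{$\calY$}{Y}}\label{base section}
Let $\bbA$ be the space of polynomials $p=Q+L+c$ of degree at most two on $W$, where $Q$ is quadratic, $L$ is linear, and $c$ is constant. Set $Y_p^\circ\coloneqq\{F+p=0\}\subset W$ and let $Y_p\subset\bbP^6$ be its closure. The cubic $Y_p$ meets the hyperplane at infinity transversely along $X$.

The group $H=W\rtimes\bbC^*$ of translations and homotheties acts on $\bbA$ by sending $F+p$ to $\lambda^3(F+p)(\lambda^{-1}x+w)$. Translation by $w$ adds $\partial_wF$ to $Q$. Choose a complement $R\subset\Sym^2W^\vee$ to the span of the partial derivatives of $F$. Then $W$ acts freely, and each of its orbits meets $\bbA_0\coloneqq R\oplus W^\vee\oplus\bbC$ exactly once. The group $\bbC^*$ acts on these three summands with weights $1,2,3$. We set
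\[
B\coloneqq(\bbA_0\setminus0)/\bbC^*=\bbP(1^{15},2^6,3)
\]
and let $f$ be the class of $\calO_B(1)$. Thus $\int_Bf^n=1/192$ and $-K_B=30f$. We use the same symbol for the pullbacks of $f$.

\begin{lem}\label{discriminant}
The polynomials $p$ for which $Y_p$ is singular form an irreducible hypersurface in $\bbA$. Its reduced equation is monic of degree $64$ in $c$ and has weighted degree $192$. For a general point of this hypersurface, the only singularity of $Y_p$ is one node.
\begin{proof}
The partial derivatives of $F+p$ have no common zero at infinity. Hence the scheme $\{(x,p)\mid d(F+p)(x)=0\}$ is finite and flat of degree $2^6$ over $\bbA$. Translating $x$ to the origin identifies it with $W\times\Sym^2W^\vee\times\bbC$, and the function $(F+p)(x)$ becomes the last coordinate. Its zero divisor $I$ is therefore smooth and irreducible.

The cubic $F+Q=0$ has a node at the origin when $Q$ is nondegenerate. Suppose that it has a second singular point $x$. Then it contains the line through $0$ and $x$, so $F(x)=0$. The equation $dQ(x)=-dF(x)$ imposes six independent conditions on $Q$. Such $Q$ thus form a set of dimension at most $5+15<21$. It follows that $I$ maps birationally onto its image, and that the norm of $(F+p)(x)$ is a reduced equation for this image. The norm is the product of the $64$ critical values of $F+p$, which gives the remaining claims.
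\end{proof}
\end{lem}

Let $B^0\subset B$ be the big open subset over which $\bbC^*$ acts freely and $Y_p$ has at most one node as its singular locus. Let $\Delta\subset B^0$ be the divisor of nodal cubics. It is smooth and irreducible, of class $192f$. Write $j\colon U\coloneqq B^0\setminus\Delta\to B^0$ for the inclusion. Since $B^0$ is a free quotient by $\bbC^*$ of a big open subset of $\bbC^{22}$, it is simply connected and
\begin{equation}\label{H2 of base}
\Pic(B^0)=H^2(B^0,\bbZ)=\bbZ f.
\end{equation}
The cubics $Y_p$ descend to a family $\calY\to B^0$ containing $X\times B^0$ as a divisor. The normal bundle of this divisor is $\calO_X(1)\boxtimes\calO_{B^0}(-1)$, because $\bbC^*$ rescales the equation of the hyperplane at infinity.

Finally, we fix a general complete intersection curve $C\subset B$ of very ample divisors. It lies in $B^0$ and is transverse to $\Delta$. Setting $d\coloneqq\deg f|_C$, we have $[C]=192d\,f^{n-1}$.

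\subsection{Vanishing Cycles and Monodromy}
Let $V$ and $M$ be the local systems on $U$ with fibers $H^5(Y,\bbZ)$ and $H^5(Y^\circ,\bbZ)$. We use the same letters for their fibers at a base point. The lattice $V$ is unimodular of rank $2n$, and we identify it with its dual. Since $H^3(X,\bbZ)=0$, the Gysin sequence gives an exact sequence
\begin{equation}\label{gysin}
0\to V\to M\to T\to0
\end{equation}
of local systems in which $T$ is constant.

\begin{lem}\label{vanishing cycles}
The group $\pi_1(U)$ is generated by meridians $g_1,\dots,g_{64}$ of $\Delta$ whose vanishing cycles $\delta_i$ form a basis of $H_5(Y^\circ,\bbZ)$. If $v_i\in V$ is the class of $\delta_i$, then
\begin{equation}\label{PL}
g_i(m)=m\pm m(\delta_i)\,v_i\qquad\text{for all }m\in M.
\end{equation}
The $v_i$ are primitive and generate $V$, and the monodromy group of $V$ is Zariski dense in the symplectic group.
\begin{proof}
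Fix general $Q$ and $L$ and let $c$ vary. By Lemma \ref{discriminant}, this line meets the discriminant transversely in $64$ points. Over a dense open subset of the space of pairs $(Q,L)$, the complement of the discriminant is a bundle of such punctured lines. It has a continuous section, given by taking $c$ very large, which is defined over the whole vector space of pairs. Hence the $64$ meridians in one line generate the fundamental group of the complement. As $H$ is connected, they also generate $\pi_1(U)$.

After rescaling, $F+Q+L$ is a Morsification of the isolated homogeneous singularity $F$, and $Y^\circ$ has the homotopy type of its Milnor fiber. A distinguished system of paths therefore gives a basis of vanishing cycles, and Equation \ref{PL} is the Picard--Lefschetz formula (see \cite[\S\S 1--2]{AGV}).

The map $H_5(Y^\circ,\bbZ)\to H_5(Y,\bbZ)$ is onto because $H_5(Y,Y^\circ)\simeq H_3(X)=0$. So the $v_i$ generate $V$. They are conjugate up to sign since $\Delta$ is irreducible. They thus have a common divisibility, which must be one. Lastly, a group generated by the transvections along an orbit spanning a symplectic vector space is Zariski dense in the symplectic group \cite[\S 4.4]{Del}.
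\end{proof}
\end{lem}

In particular, the intermediate Jacobians $J(Y)$ over $U$ are not isotrivial, and the very general one is simple.

\section{Irreducible Components and Direct Image Sheaves}

\subsection{The Fibers Over \texorpdfstring{$\Delta$}{Delta}}
Let $E$ be Deligne's canonical extension to $B^0$ of the Hodge bundle with fibers $H^{3,2}(Y)$. The $J(Y)$ form a principally polarized Abelian scheme over $U$. By Lemma \ref{vanishing cycles}, its monodromy around $\Delta$ is the transvection along a primitive vector. The period map therefore extends to Mumford's partial compactification of the moduli stack, transversely to the boundary. Pulling back the universal rank one degeneration gives the following (see \cite[\S 1]{Mum} and \cite[Ch. VI]{FC}; cf. \cite[\S 1]{LSV}).

\begin{fact}\label{mumford}
The Abelian scheme extends to a flat projective morphism $\pi\colon\calP\to B^0$, with $\calP$ smooth, having the following properties.
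\begin{enumerate}
\item For $b\in\Delta$, the fiber $\calP_b$ is obtained from a bundle $\bbP(\calO\oplus\xi)$ over a principally polarized Abelian variety $S_b$ of dimension $n-1$, with $\xi\in\Pic^0(S_b)$, by gluing the two distinguished sections via a translation. In particular, $\calP_b$ is integral, with normal crossings along $S_b$.
\item The smooth locus $\calJ\subset\calP$ of $\pi$ is the semi-Abelian scheme $E^\vee/j_*V$. The sheaf of relative logarithmic $1$-forms on $\calP$ is $\pi^*E$.
\item The inversion of $\calJ$ extends to an involution $\iota$ of $\calP$.
\end{enumerate}
\end{fact}

We write $e\colon B^0\to\calP$ for the zero section. Note that $\calJ$ is big in $\calP$, and that $\calP_C$ and $\calY_C$ are smooth projective varieties.

\begin{prop}\label{direct images}
We have $R^i\pi_*\bbZ\simeq j_*\Lambda^iV$ for all $i$. Moreover, $\calP$ is simply connected.
\begin{proof}
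The gluing data in Fact \ref{mumford} vary in a connected family which contains the trivial data. Near a point of $\Delta$, the degeneration is thus topologically the product of a one-nodal degeneration of elliptic curves with a fixed torus. For this product, the K\"unneth formula shows that the integral cohomology of the special fiber maps isomorphically onto the monodromy invariants in the cohomology of a nearby fiber. This proves the first claim.

The group $\pi_1(\calP)$ is generated by loops in the zero section and loops in a smooth fiber. The former are trivial because $B^0$ is simply connected. The latter are generated by the vanishing cycles $v_i$, each of which is contracted in a singular fiber.
\end{proof}
\end{prop}

\subsection{The Theta Divisor}
Let $\theta\in\Lambda^2V$ be the class of the principal polarization.

\begin{lem}\label{theta}
There is an $\iota$-invariant divisor $\Theta\subset\calP$ whose class restricts to $\theta$ on the smooth fibers.
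\begin{proof}
Symmetric theta divisors on a principally polarized Abelian variety correspond bijectively to quadratic refinements of the mod $2$ intersection form. The monodromy of hypersurfaces of odd degree and odd dimension preserves such a refinement \cite[Th\'eor\`eme 4]{Bea}. We obtain a relative symmetric theta divisor over $U$, and we take $\Theta$ to be its closure.
\end{proof}
\end{lem}

\section{The Symplectic Form}
For general $X$, the symplectic form on $\calJ$ is constructed in \cite{IM,LLX}. We will need it for every smooth $X$, so we give a direct construction.

\subsection{The Hodge Bundle}
Let $\mathcal S\subset|\calO_{\bbP^6}(3)|$ be the open set of cubics $\{G=0\}$ which are smooth or have one node, and let $E_{\mathcal S}$ be the canonical extension of the Hodge bundle. Let $\calR$ be the cokernel of the map $\calO_{\mathcal S}(2)^{\oplus7}\to H^0(\calO_{\bbP^6}(2))\otimes\calO_{\mathcal S}(3)$ given by the partial derivatives of $G$. No cubic in $\mathcal S$ is a cone, so $\calR$ is a vector bundle of rank $21$. Its degree on a line is $3\cdot28-2\cdot7=70$. Let $\Omega$ be the generator of $H^0(\omega_{\bbP^6}(7))$. By Griffiths' theorem \cite{Gri}, the map $P\mapsto\Res(P\Omega/G^3)$ is an isomorphism $\calR\to E_{\mathcal S}$ over the locus of smooth cubics.

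\begin{lem}\label{griffiths}
This map extends to an isomorphism over all of $\mathcal S$.
\begin{proof}
Near a nodal cubic, choose a general hyperplane at infinity. All $5$-cycles can be moved off this hyperplane. The periods of $\Res(P\Omega/G^3)$ are then, up to a constant, second derivatives of Gelfand--Leray periods with respect to the constant term of the affine equation. For a Morse point in six variables, Gelfand--Leray periods have the form $s^2u\log s+u'$, where $s$ is a local equation of the discriminant and $u,u'$ are holomorphic (see \cite[\S\S 10--12]{AGV}). Our periods are therefore $O(|\log s|)$, and the map extends to a holomorphic map $\calR\to E_{\mathcal S}$.

The zero divisor of its determinant is a multiple of the discriminant, which is irreducible. It thus suffices to show that $E_{\mathcal S}$ has degree $70$ on a Lefschetz pencil $\ell$. By \cite{Zuc}, the lowest graded piece of the Hodge filtration on $H^i(\ell,j_*V)$ is $H^i(\ell,E_{\mathcal S}^\vee)$. This vanishes for $i=0$, since $V$ has no invariants. Riemann--Roch then gives
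\[
h^{2,4}\big(H^1(\ell,j_*V)\big)=\deg E_{\mathcal S}|_\ell-21.
\]
The total space of the pencil is the blow up of $\bbP^6$ along a smooth complete intersection $Z$ of two cubics. By the Leray spectral sequence, its sixth cohomology differs from $H^1(\ell,j_*V)$ only by classes of type $(3,3)$. The left hand side is therefore $h^{1,3}(Z)$, which the Jacobian ring of $Z$ shows to be $2\cdot28-7=49$. Hence $\deg E_{\mathcal S}|_\ell=70$.
\end{proof}
\end{lem}

\subsection{Construction of the Form}

\begin{prop}\label{symplectic form}
There is an isomorphism $T_{B^0}\simeq E$, so that $c_1(E)=30f$. The variety $\calP$ carries a holomorphic symplectic form $\sigma$ for which the smooth fibers of $\pi$ are Lagrangian.
\begin{proof}
The form $dx/(F+p)^2$, where $dx=dx_1\wedge\dots\wedge dx_6$, is invariant under $H$. Its residue along $Y_p^\circ$ thus defines a section $\omega$ of $M\otimes\calO_U$. Let $G$ be the homogeneous equation of $Y_p$, and identify a tangent vector $P\in\bbA$ with a quadric on $\bbP^6$. Then
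\[
\nabla_P\,\omega=-2\Res\frac{P\,dx}{(F+p)^3}=\pm2\Res\frac{P\,\Omega}{G^3}.
\]
The tangent space to the $H$-orbit of $p$ is spanned by the seven partial derivatives of $G$. The tangent space to $B^0$ is therefore the fiber of $\calR$ at $G$. By Lemma \ref{griffiths}, $\nabla\omega$ extends to an isomorphism $T_{B^0}\to E$.

The dual isomorphism presents $\calJ$ as the quotient of the cotangent bundle of $B^0$ by $j_*V$. A local flat section of $V$ over $U$ lifts to a flat family of cycles $\gamma$ in $Y^\circ$, and the corresponding $1$-form is $d\int_\gamma\omega$. All local sections of $j_*V$ are thus closed $1$-forms, and the canonical symplectic form of the cotangent bundle descends to $\calJ$. Since $\calJ$ is big in $\calP$, the form extends to $\calP$ and remains nondegenerate there.
\end{proof}
\end{prop}

\section{The String Over \texorpdfstring{$B$}{B} in Degree Two}

\subsection{Comparison with the Affine Cubics}

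\begin{prop}\label{H1}
The connecting map of Equation \ref{gysin} induces an isomorphism $\partial\colon T\to H^1(B^0,j_*V)$.
\begin{proof}
The group $H^1(B^0,j_*V)$ consists of the classes in $H^1(\pi_1(U),V)$ which vanish on the meridians of $\Delta$. These are all conjugate. Since $v_i$ is primitive and $V$ is unimodular, $(g_i-1)V=\bbZ v_i$. Hence $H^1(B^0,j_*V)$ consists of the classes of cocycles $u$ with $u(g_i)\in\bbZ v_i$ for all $i$.

The connecting map sends the image in $T$ of $m\in M$ to the cocycle $g\mapsto g(m)-m$. By Equation \ref{PL}, this cocycle is of the required kind. Conversely, let $u(g_i)=a_iv_i$. The $\delta_i$ form a basis of $H_5(Y^\circ,\bbZ)$, and $M$ is the dual lattice. We can therefore choose $m$ such that $g_i(m)-m=a_iv_i$ for every $i$. The $g_i$ generate $\pi_1(U)$, so $u$ is the cocycle of $m$, and $\partial$ is surjective.

The kernel of $\partial$ is the image of the invariants of $M$. An invariant $m$ vanishes on every $\delta_i$ by Equation \ref{PL}, and hence is zero.
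\end{proof}
\end{prop}

\begin{prop}\label{H2}
For each $\alpha\in T$, there is a unique class $a(\alpha)\in H^2(\calP,\bbZ)$ which vanishes on the fibers and on the zero section, and whose Leray component in $H^1(B^0,j_*V)$ is $\partial\alpha$. We have $\iota^*a(\alpha)=-a(\alpha)$ and
\[
H^2(\calP,\bbZ)=\bbZ f\oplus\bbZ\Theta\oplus a(T).
\]
\begin{proof}
By Proposition \ref{direct images}, the terms of total degree two in the Leray spectral sequence of $\pi$ are
\[
H^2(B^0,\bbZ)=\bbZ f,\qquad H^1(B^0,j_*V)\simeq T,\qquad H^0(B^0,j_*\Lambda^2V)=\bbZ\theta.
\]
Here we have used Equation \ref{H2 of base}, Proposition \ref{H1}, and the density statement in Lemma \ref{vanishing cycles} respectively. The section $e$ splits off the bottom row, so all differentials into that row vanish. The class $\theta$ survives by Lemma \ref{theta}. This gives $a$ and the decomposition. The involution $\iota$ fixes $e$ and acts on $j_*V$ by $-1$, so $\iota^*a(\alpha)=-a(\alpha)$ by uniqueness.
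\end{proof}
\end{prop}

\subsection{Intersection Numbers Over \texorpdfstring{$C$}{C}}
Let $\partial_C\alpha\in H^1(C,j_*V_\bbQ)$ be the restriction of $\partial\alpha$, and let $\langle-,-\rangle$ be the pairing on this group induced by the polarization of $V$. By \cite{Zuc}, the group carries a Hodge structure which is compatible with the Leray spectral sequences of both $\calY_C\to C$ and $\calP_C\to C$.

\begin{lem}\label{pairing}
The map $\partial_C$ is a morphism of Hodge structures, up to Tate twist. There is a sign $\varepsilon$ such that, for all $\alpha,\beta\in T$,
\[
\int_{\calP_C}a(\alpha)\,a(\beta)\,\Theta^{n-1}=\varepsilon\,(n-1)!\,d\,(\alpha\cdot\beta),\qquad\int_{\calP_C}a(\alpha)\,\Theta^n=0.
\]
\begin{proof}
Let $i\colon X\times C\to\calY_C$ be the inclusion. The sixth direct image of $\bbQ$ under $\calY_C\to C$ is constant of rank one, because the vanishing cycles are nonzero. Since $\alpha$ is primitive, the class $i_*\alpha\in H^6(\calY_C,\bbQ)$ vanishes on the fibers. It thus has a Leray component in $H^1(C,j_*V_\bbQ)$. Equation \ref{gysin} comes from the Gysin triangle of $i$, so this component is $\pm\partial_C\alpha$. This proves the first claim. By multiplicativity of the Leray spectral sequence and the self-intersection formula,
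\[
\pm\langle\partial_C\alpha,\partial_C\beta\rangle=\int_{\calY_C}i_*\alpha\cdot i_*\beta=\int_{X\times C}\alpha\,\beta\,\big(c_1(\calO_X(1))-f\big)=-d\,(\alpha\cdot\beta).
\]

On a principally polarized Abelian variety of dimension $n$, the form $(u,u')\mapsto\int u\,u'\,\theta^{n-1}$ on $H^1$ is $\pm(n-1)!$ times the polarization. Multiplicativity for $\calP_C\to C$ therefore shows that the first integral in the statement is $\pm(n-1)!\,\langle\partial_C\alpha,\partial_C\beta\rangle$. None of these signs depends on $\alpha$ or $\beta$. The second integral vanishes because $\iota$ changes its sign.
\end{proof}
\end{lem}

\begin{cor}\label{purity}
The mixed Hodge structure $H^2(\calP,\bbQ)$ is pure of weight two, and $a\colon T(1)\to H^2(\calP,\bbZ)$ is a morphism of Hodge structures. For every smooth projective compactification $\widetilde\calP$ of $\calP$, the restriction map $H^2(\widetilde\calP,\bbQ)\to H^2(\calP,\bbQ)$ is surjective.
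\begin{proof}
The form on $T$ is nondegenerate, so $\partial_C$ is injective by Lemma \ref{pairing}. Restriction to $\calP_C$ is then injective on each of the three Leray terms of $H^2(\calP,\bbQ)$. Thus $H^2(\calP,\bbQ)$ embeds in the pure Hodge structure $H^2(\calP_C,\bbQ)$. The subspace $a(T_\bbQ)$ is a sub-Hodge structure, being the $(-1)$-eigenspace of $\iota$. It maps injectively to $H^1(C,j_*V_\bbQ)(2)$ by a morphism of Hodge structures, whose composition with $a$ is $\partial_C$. So $a$ is a morphism of Hodge structures. The last claim holds because the image of $H^2(\widetilde\calP,\bbQ)$ is the part of weight two.
\end{proof}
\end{cor}

\begin{lem}\label{GRR}
The number $\int_{\calP_C}\Theta^{n+1}$ is an integer multiple of $(n+1)!\,d$.
\begin{proof}
Let $S\subset\calP_C$ be the union of the $192d$ Abelian varieties $S_b$ with $b\in C\cap\Delta$. By Fact \ref{mumford}, there is an exact sequence
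\[
0\to\Omega^1_{\calP_C/C}\to\pi^*E\to\calO_S\to0,
\]
up to twisting the last term by a torsion line bundle, and the rational Chern classes of the normal bundle of $S$ vanish. The Chern character of the relative tangent complex is therefore $n-\pi^*c_1(E)-[S]$. All products of the last two terms vanish, so its Todd class is $1-\frac12\pi^*c_1(E)+\frac1{12}[S]$.

By Equation \ref{H2 of base}, $\det R\pi_*\calO_\calP(\Theta)\simeq\calO_{B^0}(k)$ for some integer $k$. The class $\Theta$ restricts to the principal polarization on each $S_b$, as the local product description in the proof of Proposition \ref{direct images} shows. Grothendieck--Riemann--Roch and Proposition \ref{symplectic form} now give
\[
kd=\int_{\calP_C}\frac{\Theta^{n+1}}{(n+1)!}-\frac{30d}{2}+\frac{192d}{12}.
\]
Hence $\int_{\calP_C}\Theta^{n+1}=(k-1)(n+1)!\,d$.
\end{proof}
\end{lem}

\subsection{The Cohomology of \texorpdfstring{$\Jbar$}{Jbar}}

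\begin{prop}\label{existence}
For every smooth cubic fourfold $X$, there is a $\bbQ$-factorial terminal irreducible symplectic variety $\Jbar$ with a Lagrangian fibration $\Jbar\to B$ whose restriction to $B^0$ is $\pi$. The open subset $\calP\subset\Jbar$ is big.
\begin{proof}
By Corollary \ref{purity}, the class of $\sigma$ is the restriction of a class on a smooth projective compactification $\widetilde\calP$. Let $\sigma'$ be the holomorphic $2$-form on $\widetilde\calP$ representing the $(2,0)$-part of that class. On $\calP_C$, the class of $\sigma$ has type $(2,0)$. So $\sigma$ and $\sigma'$ restrict to cohomologous holomorphic forms on a smooth projective variety, and these restrictions are equal.

The curve $C$ can be chosen to pass through a general point of $B$ in a general direction. It follows that $(\sigma-\sigma')(u,u')=0$ whenever $u$ is tangent to a smooth fiber. Since the fibers are Lagrangian, this gives $\sigma'^{\,n}=\sigma^n$. Hence $\sigma'$ is a symplectic form on $\calP$ which extends to $\widetilde\calP$.

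Fact \ref{LLX fact} now applies and produces $\Jbar$. As $\pi$ is proper, $\calP$ is the whole preimage of $B^0$. It is big because the fibration is equidimensional by Fact \ref{ISV fact}.
\end{proof}
\end{prop}

\begin{thm}\label{main thm}
Let $X$ be a smooth cubic fourfold.
\begin{enumerate}
\item The smooth locus $\Jbar_{\reg}$ is simply connected, $H^2(\Jbar,\bbQ)=H^2(\Jbar_{\reg},\bbQ)$, and $b_2(\Jbar)=24$.
\item Normalize the Beauville--Bogomolov--Fujiki form $q$ so that its bilinear form is integral and primitive on $H^2(\Jbar_{\reg},\bbZ)$. Then $f$ and $\Theta$ span a hyperbolic plane, and $a$ is a Hodge isometry from $T(1)$, with its form negated, onto the orthogonal complement. In particular,
\[
H^2(\Jbar_{\reg},\bbZ)\simeq\mathbf{U}^{\oplus3}\oplus E_8(-1)^{\oplus2}\oplus A_2(-1).
\]
\item With this normalization, $\int_{\Jbar}x^{42}=\frac{41!!}{192}\,q(x)^{21}$ for all $x\in H^2(\Jbar,\bbQ)$.
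\end{enumerate}
\begin{proof}
Since $\calP$ is big in $\Jbar_{\reg}$, the two have the same $\pi_1$ and the same $H^2(-,\bbZ)$. Take $\widetilde\calP$ to be a resolution of $\Jbar$ which is an isomorphism over $\calP$. The map $H^2(\widetilde\calP,\bbQ)\to H^2(\calP,\bbQ)$ is onto by Corollary \ref{purity}. Its kernel is spanned by the divisors in $\widetilde\calP\setminus\calP$, which are exactly the exceptional divisors. Fact \ref{ISV fact} then gives $H^2(\Jbar,\bbQ)=H^2(\calP,\bbQ)$. The first statement follows from Propositions \ref{direct images} and \ref{H2}.

We next compute $q$. As $f^{2n}=0$, we have $q(f)=0$. Comparing the coefficients of $t^n$ and $t^{n-1}$ in the Fujiki relation for $x+tf$ gives
\begin{align}
\binom{2n}{n}\int x^nf^n&=c_{\Jbar}\,2^n\,q(x,f)^n,\label{fujiki 1}\\
\binom{2n}{n-1}\int x^{n+1}f^{n-1}&=c_{\Jbar}\,n\,2^{n-1}\,q(x)\,q(x,f)^{n-1}.\label{fujiki 2}
\end{align}
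The class $192f^n$ is the class of a smooth fiber. Equation \ref{fujiki 1} thus shows that $q(a(\alpha),f)=0$ for all $\alpha$. An ample class pairs positively with $f$ and has positive $\Theta$-coefficient, so $q(\Theta,f)>0$. Rescale $q$ so that $q(\Theta,f)=1$. Since $\int\Theta^nf^n=n!/192$, Equation \ref{fujiki 1} gives
\[
c_{\Jbar}=\frac{(2n)!}{2^n\,n!\cdot192}=\frac{41!!}{192}.
\]

Now let $x=\Theta+a(\alpha)$. Dividing Equation \ref{fujiki 2} by Equation \ref{fujiki 1} and using $[C]=192d\,f^{n-1}$, we find
\[
q(x)=\frac{2}{(n+1)!\,d}\int_{\calP_C}x^{n+1}.
\]
Taking $\alpha=0$, Lemma \ref{GRR} shows that $q(\Theta)$ is an even integer. Hence $\bbZ f\oplus\bbZ\Theta\simeq\mathbf{U}$. For general $\alpha$, the class $a(\alpha)^3$ vanishes on $\calP_C$, because it lies in the third step of the Leray filtration over a curve. Lemma \ref{pairing} therefore gives
\[
q(\Theta+a(\alpha))=q(\Theta)+\varepsilon\,(\alpha\cdot\alpha)
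\]
for every $\alpha\in T$. Replacing $\alpha$ by $-\alpha$, we conclude that $q(\Theta,a(\alpha))=0$ and $q(a(\alpha))=\varepsilon\,(\alpha\cdot\alpha)$. Since $q$ has signature $(3,21)$ and $T$ has signature $(20,2)$, we must have $\varepsilon=-1$. The form obtained is integral and primitive, so our rescaling is the normalization in the statement. Compatibility with Hodge structures is part of Corollary \ref{purity}.
\end{proof}
\end{thm}

\begin{rmk}
Birational $\bbQ$-factorial terminal irreducible symplectic varieties are isomorphic in codimension one, and they are locally trivially deformation equivalent by \cite[Theorem 6.16]{BL}. The invariants in Theorem \ref{main thm} are thus independent of the chosen model. For general $X$, they are those of the variety in \cite[Theorem 1.2]{LLX}. We have not determined the finite index of the image of $H^2(\Jbar,\bbZ)$ in $H^2(\Jbar_{\reg},\bbZ)$.
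\end{rmk}

\section{A Base Which Is Not a Quotient of Projective Space}
In this section, $W=\{x_1+\dots+x_7=0\}\subset\bbC^7$ is the standard irreducible representation of $\frakA_7$, and $F=x_1^3+\dots+x_7^3$. At a singular point of $X$, all the $x_i^2$ would be equal, which is impossible for seven nonzero numbers with sum zero. So $X$ is smooth. We choose the complement $R$ in Section \ref{base section} to be invariant. Then $\frakA_7\times\bbC^*$ acts on $\bbA_0$, and $\frakA_7$ acts compatibly on $B$, $\calY$, and $\calJ$.

\subsection{The Quotient Fibration}

\begin{lem}\label{free}
The group $\frakA_7\times\bbC^*$ acts freely on a big open subset of $\bbA_0$.
\begin{proof}
Only finitely many elements $(g,\lambda)$ fix a nonzero vector. If $g\neq1$, then every eigenspace of $g$ on $W^\vee$ has dimension at most four. The fixed space of $(g,\lambda)$ then has codimension at least two. If $g=1$ and $\lambda\neq1$, the fixed space lies in $W^\vee\oplus\bbC$.
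\end{proof}
\end{lem}

\begin{prop}\label{quotient}
There is a $\bbQ$-factorial terminal irreducible symplectic variety of dimension $42$ with a Lagrangian fibration onto $B/\frakA_7$.
\begin{proof}
By Lemma \ref{free}, the locus $B^1\subset B^0$ where $\frakA_7$ acts freely is big. The quotient $Z_0\coloneqq\calJ_{B^1}/\frakA_7$ is smooth and quasi-projective. The space of holomorphic $2$-forms on a resolution of $\Jbar$ is spanned by the form $\sigma'$ from the proof of Proposition \ref{existence}. The perfect group $\frakA_7$ acts trivially on this line, so $\sigma'$ descends to a symplectic form on $Z_0$. Up to a constant, the descended form is the trace of $\sigma'$ under a generically finite morphism of smooth projective models. It therefore extends to a smooth compactification of $Z_0$. The fibers of $Z_0\to B/\frakA_7$ are fibers of $\calJ\to B^0$, so Fact \ref{LLX fact} applies.
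\end{proof}
\end{prop}

\subsection{The Variety \texorpdfstring{$B/\frakA_7$}{B/A7}}
We use two results from \cite{ST}. The ring of invariants of a finite complex reflection group is a polynomial ring. If the group is irreducible, then no integer occurs more than twice among the degrees of its basic invariants. The second statement is read off from the classification: the degrees of $G(m,l,r)$ are $m,2m,\dots,(r-1)m,rm/l$, while the symmetric groups and the exceptional groups of rank at least three have distinct degrees.

\begin{thm}\label{base thm}
The variety $B/\frakA_7$ is not isomorphic to the quotient of $\bbP^{21}$ by a finite group. Consequently, the fibration of Proposition \ref{quotient} is a counterexample to \cite[Conjecture 1.4]{LLX}.
\begin{proof}
Suppose that $B/\frakA_7\simeq\bbP(N)/\Gamma$, where $N=\bbC^{22}$ and $\Gamma\subset\mathrm{PGL}(N)$ is finite. Let $\widehat\Gamma\subset\mathrm{GL}(N)$ be the preimage of $\Gamma$, and let $K\subset\widehat\Gamma$ be the normal subgroup generated by the complex reflections in $\widehat\Gamma$. There are finitely many of these, so $\det(K)$ is finite, and hence $K$ is finite. Thus $N/K$ is an affine space.

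We claim that $\widehat\Gamma/K$ acts freely on a big open subset of $N/K$. Only finitely many of its elements fix a point other than the origin. If a coset $\gamma K$ fixes a divisor pointwise, then some element of $\gamma K$ fixes a divisor of $N$ pointwise. That element is a reflection or the identity, so $\gamma\in K$. This proves the claim.

By the claim and Lemma \ref{free}, there is a big open subset $D\subset B/\frakA_7$ over which $\bbA_0$ and $N/K$ restrict to principal bundles, with groups $\frakA_7\times\bbC^*$ and $\widehat\Gamma/K$. Both total spaces are big open subsets of affine spaces. Dividing them by the identity components of the two groups gives two simply connected finite \'etale covers of $D$, which we may therefore identify. This cover has Picard group $\bbZ$, and each total space is the $\bbC^*$-bundle associated with the ample generator. Each of the two groups is the group of all automorphisms of this bundle which lift a deck transformation. Taking regular functions, we obtain an isomorphism of graded rings
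\[
\bbC[\bbA_0]\simeq\bbC[N]^K
\]
which identifies $\frakA_7\times\bbC^*$ with $\widehat\Gamma/K$. Here weight $k$ on the left corresponds to degree $kr$ on the right, where $r$ is the number of scalars in $K$.

Consider the functions of weight two, modulo products of functions of weight one. On the left, this space is the irreducible six-dimensional representation $W$ of $\frakA_7$. On the right, write $N=N^K\oplus N_1\oplus\dots\oplus N_s$ and $K=K_1\times\dots\times K_s$, where $K_i$ is an irreducible reflection group on $N_i$. The summand $N^K$ contributes only generators of degree one, and $2r\geq2$. Hence $W=W_1\oplus\dots\oplus W_s$, where $W_i$ is spanned by the classes of the basic invariants of $K_i$ of degree $2r$. In particular, $\dim W_i\leq2$.

The group $\widehat\Gamma$ permutes the $N_i$. So $\frakA_7$ permutes the nonzero $W_i$, of which there are at most six. Every action of $\frakA_7$ on at most six objects is trivial. Each $W_i$ is therefore a subrepresentation, which contradicts the irreducibility of $W$.
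\end{proof}
\end{thm}

\begin{rmk}
The base in Theorem \ref{base thm} is a finite quotient of a weighted projective space. The theorem does not rule out that every base of a Lagrangian fibration of an irreducible symplectic variety is of this more general form.
\end{rmk}

\end{document}
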